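\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof that $C^1$-generic conservative diffeomorphisms have trivial centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}} \def\cD{{\mathcal D}} \def\cF{{\mathcal F}}
\def\cH{{\mathcal H}} \def\cR{{\mathcal R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{mainthm}{Theorem}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem*{ques}{Question}
\newtheorem*{thmempty}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{clai}{Claim}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonatti, Crovisier and Wilkinson that a
$C^1$-generic symplectic or volume-preserving diffeomorphism commutes only with its
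own powers. The proof uses no invariant manifolds and no connecting lemma. It applies
without change to the dissipative case in dimension at least two.
\end{abstract}

\section*{Introduction}

Throughout, $M$ is a compact connected smooth manifold without boundary.
A diffeomorphism $f\in\Diff^r(M)$ commutes with its powers, so the cyclic group
$\langle f\rangle$ lies in the \emph{centralizer}
$$Z^r(f)=\{g\in\Diff^r(M): g\circ f=f\circ g\}.$$
The centralizer is called \emph{trivial} when it contains nothing else.
The following is part of a problem of S.~Smale.

\begin{ques}[\cite{Sm2}]
Do the diffeomorphisms with trivial centralizer form a \emph{residual} subset of
$\Diff^r(M)$, meaning one that contains a countable intersection of dense open sets?
\end{ques}

Here are some of the known answers.
\begin{itemize}
\item On the circle, for $r\geq 2$, the answer is positive by work of N.~Kopell~\cite{Ko}.
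\item Under hyperbolicity assumptions there are positive results by J.~Palis and
J.-C.~Yoccoz~\cite{PY} for $r=\infty$ and by Y.~Togawa~\cite{To} for $r=1$.
J.~Rocha and P.~Varandas~\cite{RV} treated restrictions to basic sets for all $r\geq1$.
\item For $r=1$, C.~Bonatti, S.~Crovisier and A.~Wilkinson gave a positive answer,
first among conservative diffeomorphisms~\cite{BCW1} and then in
$\Diff^1(M)$~\cite{BCW2}. With G.~Vago they showed that in $\Diff^1(M)$
``residual'' cannot be improved to ``open and dense''~\cite{BCVW}.
\end{itemize}

The purpose of this note is to give a simpler proof of the main theorem of~\cite{BCW1}.
From now on $d=\dim M\geq 2$, and $\cD$ is one of the following groups, with the
$C^1$ topology:
\begin{enumerate}
\item[(a)] $\Symp^1(M)$, the $C^1$ diffeomorphisms preserving a given symplectic form;
\item[(b)] $\Diff^1_\mu(M)$, those preserving a given smooth volume $\mu$;
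\item[(c)] $\Diff^1(M)$.
\end{enumerate}

\begin{mainthm}\label{t.main}
For any $f$ in a residual set $\cR\subset\cD$, every bi-Lipschitz homeomorphism of $M$
that commutes with $f$ is a power of $f$. In particular
$Z^1(f)\cap\cD=Z^1(f)=\langle f\rangle$.
\end{mainthm}

Cases (a) and (b) contain Theorem~1 of~\cite{BCW1}. Case (c) requires no extra work,
and gives the main theorem of~\cite{BCW2} for $d\geq2$.

The proof in~\cite{BCW1} has three main ingredients: an unbounded distortion property
on stable manifolds; a theorem, proved with generating functions, that extends
perturbations of a stable manifold to conservative perturbations of $M$; and the
generic existence of a dense stable manifold, which rests on the connecting lemma for
pseudo-orbits~\cite{BC,ABC}. The proof in~\cite{BCW2} is much longer, and constructs a
dense set of diffeomorphisms having both unbounded distortion and a large derivative
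property. None of these results is used here.

Our argument has two steps. Fix a smooth embedding of $M$ in a Euclidean space, and give
$M$ the induced Riemannian metric. For $K\geq1$, let $\Lip_K$ be the set of
homeomorphisms $g$ of $M$ such that $g$ and $g^{-1}$ are $K$-Lipschitz. By the
Arzel\`a--Ascoli theorem it is a compact metric space for the uniform distance.
The main step says that only the powers of $f$ can account for symmetries that persist
under perturbation.

\begin{mainthm}\label{t.persist}
Let $f\in\cD$ have finitely many periodic points of each period, and let $C$ be a closed
subset of $\Lip_K$. If each diffeomorphism in some neighborhood of $f$ in $\cD$ commutes
with at least one element of $C$, then $C$ contains a power of $f$.
\end{mainthm}

The hypothesis on periodic points is generic, by a weak form of the Kupka--Smale
theorem, due to C.~Robinson in the conservative cases. This is the only genericity
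result that we quote.

\begin{thmempty}[\cite{Ku,Sm1,Ro}]
For any $f$ in a residual set $\cR_0\subset\cD$ and any $n\geq1$, the map $f^n$ has
finitely many fixed points.
\end{thmempty}

The second step prevents the powers of $f$ from accumulating in $\Lip_K$.

\begin{mainprop}\label{p.powers}
For any $f$ in a residual set $\cR_1\subset\cD$ and any $K\geq1$, only finitely many
powers of $f$ belong to $\Lip_K$.
\end{mainprop}

This follows at once from the generic existence of one hyperbolic periodic point, which
is known from~\cite{Pu} in case (c) and is a small part of what~\cite{BCW1} quotes
from~\cite{BC,ABC} in cases (a) and (b). A reader who accepts that fact may skip
Section~\ref{s.closing}, where we prove the proposition directly so as not to depend
on any closing lemma.

Several ideas below are borrowed. The use of bi-Lipschitz maps to gain compactness, and
the Baire argument built on it, come from~\cite{BCW2}, whose authors thank A.~Navas for
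drawing their attention to the Lipschitz centralizer. Distinguishing orbits by the
derivatives along them is the principle of~\cite{To,BCW1,BCW2}, and the connectedness
argument that ends the proof of Theorem~\ref{t.persist} appears in~\cite{BCW1}.
The perturbations are the standard ones of J.~Franks~\cite{Fr}, and
Section~\ref{s.closing} is the easy, bounded distortion case of C.~Pugh's closing
argument~\cite{Pu,PR}. What seems to be new is Theorem~\ref{t.persist} and its proof,
in which the support of a perturbation shrinks to a finite set while its effect on the
derivative stays fixed.

\section{Persistent symmetries}\label{s.persist}

The idea is as follows. A map in $\Lip_K$ that commutes with $f$ preserves the function
$y\mapsto\|D_yf^N\|$ up to a factor $K^2$. If $N$ is large, a $C^1$ small perturbation
supported very near $x,f(x),\dots,f^{N-1}(x)$ multiplies the value of this function at
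$x$ by more than $K^4$. We think of this as marking the point $x$. A symmetry in $\Lip_K$
of the perturbed map almost preserves the new function. It is uniformly close to a
symmetry of $f$, so it almost preserves the old function as well. It must therefore send
$x$ to a place where the two functions differ, that is, close to some $f^m(x)$ with
$|m|<N$. Since $N$ does not depend on $x$, one can mark as many points as one likes.

\subsection{Reduction to persistent symmetries}

We first deduce Theorem~\ref{t.main} from the other statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{t.main}]
For a closed set $C\subset\Lip_K$, let $\cA(C)$ be the set of $f\in\cD$ that commute with
some element of $C$. Since $C$ is compact and commutation passes to uniform limits,
$\cA(C)$ is closed. Its boundary is therefore closed and nowhere dense.

For each integer $K\geq1$, consider the closed balls of $\Lip_K$ with rational radius and
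with center in a fixed countable dense subset. Let $\cR$ be the residual set obtained by
removing from $\cR_0\cap\cR_1$ the boundary of $\cA(C)$, for each of these countably many
balls $C$.

Let $f\in\cR$ commute with a bi-Lipschitz homeomorphism $g$, and choose an integer $K$
with $g\in\Lip_K$. Suppose that $g$ is not a power of $f$. As $\Lip_K$ contains only
finitely many powers of $f$, one of our balls $C$ contains $g$ and no power of $f$.
Then $f$ belongs to $\cA(C)$ but not to its boundary, so $\cA(C)$ is a neighborhood
of $f$. This contradicts Theorem~\ref{t.persist}.
\end{proof}

\subsection{Marking one point}

If $g\in\Lip_K$ commutes with $F\in\Diff^1(M)$, then for all $y\in M$ and $N\geq1$,
\begin{equation}\label{e.norm}
K^{-2}\,\|D_yF^N\|\leq\|D_{g(y)}F^N\|\leq K^2\,\|D_yF^N\|.
\end{equation}
Indeed,
$$\|D_yF^N\|=\limsup_{z\to y}\frac{\dist(F^N(z),F^N(y))}{\dist(z,y)},$$
and replacing $y,z$ by $g(y),g(z)$ changes the numerator and the denominator by a factor
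of at most $K$ each.

\begin{lemma}\label{l.mark}
Let $F\in\Diff^1(M)$, $x\in M$, $N\geq1$ and $c>K^4$. Let $F_n\in\Diff^1(M)$ converge
uniformly to $F$, and assume that:
\begin{enumerate}
\item on any compact set disjoint from $S=\{x,F(x),\dots,F^{N-1}(x)\}$, we have $F_n=F$
for all large $n$;
\item $\|D_xF_n^N\|\geq c\,\|D_xF^N\|$ for all $n$.
\end{enumerate}
If $g_n\in\Lip_K$ commutes with $F_n$ and $g_n\to g$ in $\Lip_K$, then $g$ commutes with
$F$, and $g(x)=F^m(x)$ for some $m$ with $|m|<N$.
\end{lemma}

\begin{proof}
Passing to the limit gives $g\circ F=F\circ g$. Suppose that $g(x)\neq F^m(x)$ whenever
$|m|<N$. Then $g(x)$ has a compact neighborhood $V$ such that
$V\cup F(V)\cup\dots\cup F^{N-1}(V)$ is disjoint from $S$. For large $n$ we thus have
$F_n^N=F^N$ on $V$, and $g_n(x)$ lies in the interior of $V$.
By~\eqref{e.norm} for $F_n$ and $g_n$,
$$c\,\|D_xF^N\|\leq\|D_xF_n^N\|\leq K^2\,\|D_{g_n(x)}F_n^N\|=K^2\,\|D_{g_n(x)}F^N\|.$$
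Letting $n\to\infty$ and using~\eqref{e.norm} for $F$ and $g$, we get
$$c\,\|D_xF^N\|\leq K^2\,\|D_{g(x)}F^N\|\leq K^4\,\|D_xF^N\|,$$
which contradicts $c>K^4$.
\end{proof}

\subsection{Marking a dense set: proof of Theorem~\ref{t.persist}}

Using the embedding of $M$, define the \emph{size} of $h\in\cD$ to be
$$\sup\big\{\,|h(y)-y|+|D_yh(v)-v| \;:\; y\in M,\ v\in T_yM,\ |v|=1\,\big\}.$$
For fixed $f$, the map $f\circ h$ tends to $f$ in $\cD$ as the size of $h$ tends to $0$.
The size of a composition of maps with disjoint supports is the largest of their sizes.
We need one standard perturbation, which is constructed in Section~\ref{s.elementary}.

\begin{lemma}\label{l.stretch}
For every $\eps>0$ there is $\lambda>1$ such that, for any $p\in M$, any nonzero
$v\in T_pM$ and any $r>0$, some $h\in\cD$ of size less than $\eps$ and supported in
$B(p,r)$ satisfies $h(p)=p$ and $D_ph(v)=\lambda v$.
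\end{lemma}

Let $f$ and $C$ be as in Theorem~\ref{t.persist}. Choose $\eps>0$ such that $f\circ h$
commutes with an element of $C$ whenever $h\in\cD$ has size less than $\eps$.
Let $\lambda$ be given by Lemma~\ref{l.stretch}, and fix $N$ with $\lambda^N>K^4$.
Since each orbit is countable, and so is the set of periodic points, there is a dense
sequence $x_1,x_2,\dots$ of non-periodic points lying on pairwise distinct orbits.
Consider the closed sets
$$E_i=\{g\in\Lip_K:\ g(x_i)=f^m(x_i)\text{ for some }|m|<N\}.$$

\begin{clai}
For every $k\geq1$, the set $C\cap E_1\cap\dots\cap E_k$ is nonempty.
\end{clai}

\begin{proof}
We mark $x_1,\dots,x_k$ and then shrink the marks one at a time. Choose $r_0>0$ so that the
balls of radius $r_0$ about the points $f^m(x_i)$, for $|m|<N$ and $1\leq i\leq k$, are
pairwise disjoint. Let $v_i\in T_{x_i}M$ be a unit vector with
$|Df^N(v_i)|=\|D_{x_i}f^N\|$. For $0<r<r_0$, composing $N$ maps given by
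Lemma~\ref{l.stretch} yields $h_{i,r}\in\cD$, of size less than $\eps$, such that:
\begin{itemize}
\item $h_{i,r}$ is supported in the union of the balls $B(f^m(x_i),r)$, $0\leq m<N$;
\item for $0\leq m<N$, it fixes $f^m(x_i)$, and its derivative there multiplies
$Df^m(v_i)$ by $\lambda$.
\end{itemize}
For $0\leq j\leq k$, set
\begin{align*}
\cF_j&=\{f\circ h_{1,r_1}\circ\dots\circ h_{j,r_j}:\ 0<r_1,\dots,r_j<r_0\},\\
C_j&=C\cap E_{j+1}\cap\dots\cap E_k,
\end{align*}
so that $\cF_0=\{f\}$ and $C_k=C$. We show by descending induction on $j$ that
\emph{each map in $\cF_j$ commutes with some element of $C_j$}. The case $j=0$ implies
the claim.

The case $j=k$ holds by the choice of $\eps$, because the supports are disjoint.
Assume the statement for some $j\geq1$, and let $F\in\cF_{j-1}$. Take a sequence
$s_n\to0$ in $(0,r_0)$. The map $F_n=F\circ h_{j,s_n}$ belongs to $\cF_j$, so it commutes
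with some $g_n\in C_j$. After passing to a subsequence, $g_n$ converges to some $g\in C_j$.

The map $F$ coincides with $f$ near each point $f^m(x_j)$ with $|m|<N$. Hence
$F^m(x_j)=f^m(x_j)$ for $|m|<N$, and
$$\|D_{x_j}F_n^N\|\geq|DF_n^N(v_j)|=\lambda^N\,|Df^N(v_j)|=\lambda^N\,\|D_{x_j}F^N\|.$$
Moreover $F_n\to F$ uniformly, and $F_n=F$ outside the $s_n$-neighborhood of
$\{x_j,\dots,F^{N-1}(x_j)\}$. By Lemma~\ref{l.mark}, the map $g$ commutes with $F$ and
belongs to $E_j$. So $g\in C_{j-1}$, which completes the induction.
\end{proof}

By the claim and compactness, some $g\in C$ belongs to every $E_i$. The finitely many
closed sets
$$P_m=\{y\in M: g(y)=f^m(y)\},\qquad |m|<N,$$
then cover a dense sequence, so they cover $M$. For $m\neq m'$, the points of
$P_m\cap P_{m'}$ are fixed by $f^{m-m'}$. The sets $P_m$ are therefore pairwise disjoint
outside a finite set $Q$. Since $d\geq2$, the set $M\setminus Q$ is connected, so it lies
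in a single $P_m$. It is also dense, and hence $g=f^m$. This proves
Theorem~\ref{t.persist}.\qed

\section{Conservative perturbation results}\label{s.perturb}

It remains to prove Lemma~\ref{l.stretch} and Proposition~\ref{p.powers}. The techniques
of this section are classical.

In case (a), let $\Omega$ be the standard symplectic form of $\RR^d$ and let $G$ be the
linear symplectic group. In cases (b) and (c), let $\Omega$ be the standard volume form
and $G=SL(d,\RR)$. Cover $M$ by finitely many smooth charts, each modeled on a Euclidean
ball and extending to a slightly larger ball. In case (a) we take Darboux charts.
In case (b) we take charts in which $\mu$ is Lebesgue measure; these are obtained by
replacing the first coordinate with a primitive of the density in that variable.
In all three cases, a diffeomorphism that is compactly supported in a chart and preserves
$\Omega$ defines an element of $\cD$. Its size is small if it is $C^1$ close to the
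identity in the chart.

\subsection{Elementary perturbations}\label{s.elementary}

\begin{lemma}\label{l.affine}
For every $\eps>0$ there is $\theta>0$ such that the following holds in each of the
charts. If the Euclidean ball $B(p,r)$ lies in the chart, $|q-p|\leq\theta r$, and
$A\in G$ satisfies $\|A-I\|\leq\theta$, then some $h\in\cD$ of size less than $\eps$ and
supported in $B(p,r)$ satisfies $h(p)=q$ and $D_ph=A$.
\end{lemma}

\begin{proof}
Conjugating by $z\mapsto p+rz$ does not affect the invariance of $\Omega$ or the quantity
$\sup\|Dh-I\|$, and it multiplies $\sup|h(z)-z|$ by the bounded factor $r$. So we may
assume that $p=0$ and $r=1$.

For small $\theta$, the map $z\mapsto q+Az$ is close to the identity in the Lie group
$G\ltimes\RR^d$. It is thus the time-one map of a small affine vector field $Y$ that
preserves $\Omega$. The closed form $i_Y\Omega$ has a primitive $\alpha$ that depends
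linearly on $Y$. Fix a smooth function $\chi$, compactly supported in $B(0,1)$ and equal
to $1$ on $B(0,1/2)$, and define a vector field $X$ by
$$i_X\Omega=d(\chi\alpha).$$
Then $X$ preserves $\Omega$, is supported in $B(0,1)$, and equals $Y$ on $B(0,1/2)$.
It depends linearly on $Y$, so its $C^1$ norm tends to $0$ with $\theta$. For small
$\theta$, its time-one map has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.stretch}]
Let $\lambda=1+\theta$. In a chart containing $p$, choose a nonzero vector $w$ orthogonal
to $v$. In case (a) take $w=Jv$, where $J$ is the standard complex structure. Let $A$
multiply $v$ by $\lambda$ and $w$ by $\lambda^{-1}$, and fix every vector orthogonal to
both. Then $A\in G$ and $\|A-I\|=\theta$. Apply Lemma~\ref{l.affine} with $q=p$ and a
sufficiently small radius.
\end{proof}

\subsection{Closing an orbit: proof of Proposition~\ref{p.powers}}\label{s.closing}

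Let $\cH\subset\cD$ be the open set of diffeomorphisms that have a hyperbolic periodic
point. At such a point $p$ we have $\|D_pf^n\|+\|(D_pf^n)^{-1}\|\to\infty$ as
$|n|\to\infty$. Hence each $f\in\cH$ has only finitely many powers in $\Lip_K$.
The boundary $\partial\cH$ is nowhere dense, so the next lemma proves
Proposition~\ref{p.powers} with $\cR_1=\cR_0\setminus\partial\cH$.

\begin{lemma}\label{l.closing}
If $f\in\cD$ has a non-periodic point $x$ and has infinitely many powers in $\Lip_K$, then
$f$ belongs to the closure of $\cH$.
\end{lemma}

\begin{proof}
Since $\Lip_K$ is stable under inversion, there are integers $0<n_1<n_2<\cdots$ with
$f^{n_i}\in\Lip_K$. The point $x$ is recurrent, because $M$ is compact and
$$\dist(x,f^{n_j-n_i}(x))\leq K\dist(f^{n_i}(x),f^{n_j}(x)).$$

Fix $\eps>0$ and let $\theta$ be given by Lemma~\ref{l.affine}. Call $A\in G$
\emph{small} if $\|A-I\|\leq\theta$. The group $G_0=G\cap SO(d)$, which is $U(d/2)$ or
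$SO(d)$, is compact and connected. So there is an integer $\ell_0\geq2/\theta$ such that
each element of $G_0$ is a product of $\ell_0$ small matrices. Put $\ell=2\ell_0+1$.
We work in a chart containing $x$. Let $\rho>0$ be so small that the ball $W=B(x,5\rho)$
lies in the chart and that $W,f(W),\dots,f^{n_\ell}(W)$ are pairwise disjoint.

\medskip\noindent\emph{Selecting a return.}
Choose $n\geq1$ with $f^n(x)\in B(x,\rho)$, and let $\Sigma=\{x,f(x),\dots,f^n(x)\}\cap W$.
Start from the pair $\{p,q\}=\{x,f^n(x)\}$. As long as a third point of $\Sigma$ lies
within $\frac34|p-q|$ of $p$ or of $q$, replace $\{p,q\}$ by this closer pair.
The process stops because $\Sigma$ is finite, and all the pairs stay within
$\rho\sum_{j\geq0}(3/4)^j=4\rho$ of $x$.

For the final pair, let $U\subset W$ be the open $\frac14|p-q|$-neighborhood of the segment
$[p,q]$. Each point of $U$ is within $\frac34|p-q|$ of $p$ or of $q$, so
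$U\cap\Sigma=\{p,q\}$. Name the two points so that $q=f^m(p)$ with $m>0$.
Then $m>n_\ell$ by the choice of $W$, and
\begin{equation}\label{e.return}
f^j(p)\notin U\quad\text{for }0<j<m.
\end{equation}

\noindent\emph{Closing the return.}
The singular value decomposition, in its symplectic form in case (a), gives
$D_pf^m=R_1\Delta R_2$ with $R_1,R_2\in G_0$ and $\Delta$ real diagonal. Choose a small
diagonal matrix $\Delta'\in G$ such that $\Delta\Delta'$ has no entry of modulus $1$.
For a suitable $t$ near $1$, one can take $\diag(tI,t^{-1}I)$ in case (a) and
$\diag(t,\dots,t,t^{1-d})$ otherwise. Write
$$R_2^{-1}\Delta'R_1^{-1}=A_\ell\cdots A_1$$
with each $A_i$ small, and let $q=z_0,z_1,\dots,z_\ell=p$ be equally spaced on $[p,q]$.
Since $\ell\geq4/\theta$, Lemma~\ref{l.affine} applies with $r=\frac14|p-q|$. It gives
maps $\varphi_i\in\cD$, of size less than $\eps$ and supported in $U$, that send $z_{i-1}$
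to $z_i$ with derivative $A_i$. Let $\varphi=\varphi_\ell\circ\dots\circ\varphi_1$.
Then $f^m\circ\varphi$ fixes $q$, and its derivative there is the hyperbolic matrix
$R_1\Delta\Delta'R_1^{-1}$.

\medskip\noindent\emph{Spreading the perturbation.}
The maps $h_i=f^{n_i}\circ\varphi_i\circ f^{-n_i}\in\cD$, for $1\leq i\leq\ell$, are
supported in the disjoint sets $f^{n_i}(U)$. Let $h$ be their composition. As
$U,f(U),\dots,f^{n_\ell}(U)$ are disjoint, we have
$(f\circ h)^{n_\ell+1}=f^{n_\ell+1}\circ\varphi$ on $U$. By~\eqref{e.return}, the points
$f^j(p)$ with $n_\ell<j<m$ lie outside the support of $h$. Thus
$(f\circ h)^m=f^m\circ\varphi$ near $q$, and $f\circ h\in\cH$.

Finally we bound the size of $h_i$. Let $T_z$ be $D_zf^{n_i}$, extended by zero on the
normal space of $M$ at $z$. It is continuous in $z$ and has norm at most $K$.
For $z\in U$, a unit tangent vector at $f^{n_i}(z)$ has the form $\xi=T_zv$ with
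$v\in T_zM$ and $|v|\leq K$, and
$$Dh_i(\xi)-\xi=T_{\varphi_i(z)}\big(D\varphi_i(v)-v\big)+\big(T_{\varphi_i(z)}-T_z\big)v.$$
The first term has norm at most $K^2\eps$. The integers $n_1,\dots,n_\ell$ were fixed
before $\rho$, and both $z$ and $\varphi_i(z)$ lie in $W$. So the second term tends to $0$
uniformly as $\rho\to0$, and so does the diameter of $f^{n_i}(U)$. For small $\rho$, the
size of $h$ is therefore less than $2K^2\eps$. Since $\eps$ was arbitrary, $f$ lies in the
closure of $\cH$.
\end{proof}

\end{document}
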